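\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\defeq}{\triangleq}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Dset}{\mathcal{D}}
\newcommand{\energy}{\mathcal{E}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\diam}{diam}

\title[Sums of fractional Sobolev spaces]{A direct proof of the metric
characterization of sums of fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodiac and Van Schaftingen have shown that a measurable function $u$ belongs to
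$\dot W^{s_1,p_1}(\Omega)+\dotsb+\dot W^{s_\ell,p_\ell}(\Omega)$ exactly when
\[
\iint\limits_{\Omega\times\Omega}\min_{1\le i\le\ell}
\frac{\abs{u(x)-u(y)}^{p_i}}{d(x,y)^{n+s_ip_i}}\dif x\dif y<+\infty .
\]
We give a short proof, based on H\"older's inequality and Fubini's theorem, which
treats at once the Euclidean space, bounded Lipschitz domains, compact Lipschitz
manifolds and all Ahlfors regular spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of $\Rset^n$, with the Euclidean distance $d$ and
the Lebesgue measure $\mu$, or an $n$--dimensional Riemannian manifold, with its
geodesic distance $d$ and its volume measure $\mu$. We write $\mathrm{d}x$ for
$\mathrm{d}\mu(x)$. For $s\in(0,1)$, $p\in[1,+\infty)$ and a measurable function
$F$ on $\Omega\times\Omega$, we set
\[
\norm{F}_{s,p}^p\defeq\iint\limits_{\Omega\times\Omega}
\frac{\abs{F(x,y)}^p}{d(x,y)^{n+sp}}\dif x\dif y .
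\]
With the notation $\delta u(x,y)\defeq u(x)-u(y)$, the \emph{homogeneous
fractional Sobolev space} $\dot W^{s,p}(\Omega)$ consists of the measurable
functions $u:\Omega\to\Rset$ whose \emph{Gagliardo semi-norm}
$\abs{u}_{W^{s,p}(\Omega)}\defeq\norm{\delta u}_{s,p}$ is finite.

We fix an integer $\ell\ge1$ and exponents $s_1,\dotsc,s_\ell\in(0,1)$ and
$p_1,\dotsc,p_\ell\in[1,+\infty)$. The sum of the corresponding spaces is
described by the single quantity
\begin{equation}\label{eq_energy}
\energy(u)\defeq\iint\limits_{\Omega\times\Omega}\min_{1\le i\le\ell}
\frac{\abs{u(x)-u(y)}^{p_i}}{d(x,y)^{n+s_ip_i}}\dif x\dif y .
\end{equation}

\begin{theorem}[Rodiac and Van Schaftingen \cite{RVS}]\label{theorem_main}
Let $\Omega$ be the space $\Rset^n$, a bounded Lipschitz open subset of $\Rset^n$,
or a compact Lipschitz manifold of dimension $n$, with or without boundary. A
measurable function $u:\Omega\to\Rset$ can be written as $u=u_1+\dotsb+u_\ell$,
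with $u_i\in\dot W^{s_i,p_i}(\Omega)$ for each $i$, if and only if
$\energy(u)<+\infty$.
\end{theorem}

The question originates in the lifting of fractional Sobolev mappings; see
\cite{RVS}, and \cite{VS} for later developments. The purpose of this note is to
give a simpler proof of Theorem~\ref{theorem_main}.

The difficulty is to construct $u_1,\dotsc,u_\ell$. On $\Rset^n$, the proof in
\cite{RVS} extends $u$ to a half-space, controls the gradient of the extension by
a Jensen inequality for minima, splits this gradient, and returns to the boundary
through a reconstruction kernel and Hardy's inequalities. A truncation and a
compactness argument then remove a decay assumption. Domains and manifolds require
in addition a reflection, a gluing of local decompositions and a low-frequency
correction.

\bigbreak

We split the function $\delta u$ itself, as $\delta u=F_1+\dotsb+F_\ell$,
according to the index that achieves the minimum in \eqref{eq_energy}. This
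splitting is set aside in the introduction of \cite{RVS}, because its pieces are
functions of two variables. However, if $U_r(x)=\int_\Omega\varphi_r(x,z)u(z)\dif z$
is an average of $u$ around $x$ at the scale $r$, then
\begin{equation}\label{eq_idea}
U_r(x)-U_{2r}(x)=\sum_{i=1}^\ell\;\iint\limits_{\Omega\times\Omega}
\varphi_r(x,z)\,\varphi_{2r}(x,w)\,F_i(z,w)\dif z\dif w ,
\end{equation}
and every term is now a function of $x$ alone. When we sum over dyadic scales,
modulo constants, the left-hand side telescopes to $u$ and the $i$-th term on the
right-hand side gives $u_i$.

The minimum thus disappears in the first step, and there remains one estimate for
one pair $(s,p)$ at a time (Lemma~\ref{lemma_majorant}). The same estimate
controls the behaviour at infinity. Since the averages are taken inside $\Omega$,
nothing has to be extended, cut off or glued. All that we use about $\Omega$ is
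the measure of its balls.

The ingredients have precedents. On $\Rset^n$, Dom\'inguez, Seeger, Street, Van
Schaftingen and Yung \cite{DSSVY}, inspired by \cite{RVS}, have constructed a
bounded linear left inverse of the difference operator for the purposes of
interpolation. Our construction is such an inverse, defined directly on $\Omega$.
Products of Lipschitz cut-off functions at two consecutive scales, summed after
subtraction of their value at a base point, were used by Bonk, Saksman and Soto
\cite[Proposition 6.3]{BSS} and by Soto \cite[Proposition 4.3]{Soto} to integrate
functions on the edges of a hyperbolic filling. The identity \eqref{eq_idea} is a
continuous analogue of their device; it acts on the Gagliardo integrand, so that
no graph and no identification of function spaces are needed. No result of these
works is used below.

\section{Estimate of the minimum for sums}

We begin with the easy implication, for which we keep the argument of
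\cite[Proposition 2.1]{RVS}.

\begin{proposition}\label{proposition_sum}
If $u_1,\dotsc,u_\ell:\Omega\to\Rset$ are measurable and $u=u_1+\dotsb+u_\ell$, then
\[
\energy(u)\le\sum_{i=1}^\ell\ell^{p_i}\abs{u_i}_{W^{s_i,p_i}(\Omega)}^{p_i}.
\]
\end{proposition}

\begin{proof}
Given $x\ne y$, some index $j$ satisfies
$\abs{\delta u(x,y)}\le\ell\,\abs{\delta u_j(x,y)}$. The integrand of
\eqref{eq_energy} at $(x,y)$ is then at most
$\ell^{p_j}\abs{\delta u_j(x,y)}^{p_j}/d(x,y)^{n+s_jp_j}$. We bound this term by
the sum over all indices and integrate.
\end{proof}

\section{Decomposition of functions on Ahlfors regular spaces}

In this section $(\Omega,d)$ is a separable metric space, with
$\diam\Omega\in(0,+\infty]$, and $\mu$ is a Borel measure on $\Omega$, possibly
completed. We assume that $\Omega$ is \emph{Ahlfors regular}: there is
$\kappa\ge1$ such that its open balls satisfy
\begin{equation}\label{eq_regular}
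\kappa^{-1}\min(r,\diam\Omega)^n\le\mu(B(x,r))\le\kappa\,r^n
\qquad\text{for all $x\in\Omega$ and $r>0$.}
\end{equation}
The letter $C$ denotes constants that depend only on $n$ and $\kappa$ and that may
change from one occurrence to the next.

\begin{proposition}\label{proposition_decomposition}
If \eqref{eq_regular} holds, if $u:\Omega\to\Rset$ is measurable and if
$\energy(u)<+\infty$, then there are measurable functions
$u_1,\dotsc,u_\ell:\Omega\to\Rset$ such that $u=u_1+\dotsb+u_\ell$ and
\begin{equation}\label{eq_conclusion}
\sum_{i=1}^\ell\Bigl(\frac{s_i(1-s_i)}{C}\,
\abs{u_i}_{W^{s_i,p_i}(\Omega)}\Bigr)^{p_i}\le\energy(u).
\end{equation}
\end{proposition}

We average with the usual normalized cut-off functions: for $r>0$ and
$x,z\in\Omega$,
\[
\theta_r(x,z)\defeq\min\Bigl(1,\Bigl(2-\frac{d(x,z)}{r}\Bigr)_+\Bigr),
\qquad
m_r(x)\defeq\int_\Omega\theta_r(x,z)\dif z ,
\]
and $\varphi_r(x,z)\defeq\theta_r(x,z)/m_r(x)$. Thus $\varphi_r(x,\cdot)$ is a
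probability density that vanishes outside $B(x,2r)$. When $r\ge\diam\Omega$, the
function $\varphi_r$ is constant on $\Omega\times\Omega$.

\begin{lemma}\label{lemma_kernel}
If $0<r\le2\diam\Omega$, then for all $x,y,z\in\Omega$,
\[
\varphi_r(x,z)\le\frac{C}{r^n}
\qquad\text{and}\qquad
\abs{\varphi_r(x,z)-\varphi_r(y,z)}\le\frac{C}{r^n}\min\Bigl(1,\frac{d(x,y)}{r}\Bigr).
\]
\end{lemma}

\begin{proof}
We have $\theta_r\le1$ and $m_r(x)\ge\mu(B(x,r))\ge r^n/C$, whence the first
bound. The difference $\abs{\theta_r(x,z)-\theta_r(y,z)}$ is at most
$\min(1,d(x,y)/r)$ and vanishes unless $z\in B(x,2r)\cup B(y,2r)$. Hence
$\abs{m_r(x)-m_r(y)}\le Cr^n\min(1,d(x,y)/r)$, and the second bound follows from
\[
\abs{\varphi_r(x,z)-\varphi_r(y,z)}\le
\frac{\abs{\theta_r(x,z)-\theta_r(y,z)}}{m_r(x)}
+\frac{\abs{m_r(x)-m_r(y)}}{m_r(x)\,m_r(y)}.\qedhere
\]
\end{proof}

Let $\Dset\defeq\{2^k\,;\,k\in\Zset\}$. For a measurable function $F$ on
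$\Omega\times\Omega$, we define
\[
M_rF(x,y)\defeq\min\Bigl(1,\frac{d(x,y)}{r}\Bigr)\frac{1}{r^{2n}}
\iint\limits_{B(x,4r)^2}\abs{F}
\qquad\text{and}\qquad
MF\defeq\sum_{r\in\Dset}M_rF .
\]
Our second lemma bounds $MF$ by the classical argument of Schur's test.

\begin{lemma}\label{lemma_majorant}
For every $s\in(0,1)$ and $p\in[1,+\infty)$,
\[
\norm{MF}_{s,p}\le\frac{C}{s(1-s)}\norm{F}_{s,p}.
\]
\end{lemma}

\begin{proof}
We set $a(t)\defeq\min(t^{-s},t^{1-s})$ and
$g_r(x)\defeq r^{-2n-s}\iint_{B(x,4r)^2}\abs{F}$, so that for $x\ne y$,
\begin{equation}\label{eq_rewrite}
\frac{MF(x,y)}{d(x,y)^s}=\sum_{r\in\Dset}a\Bigl(\frac{d(x,y)}{r}\Bigr)g_r(x).
\end{equation}
For every $t>0$, summing two geometric series gives
\[
\sum_{k\in\Zset}a(2^kt)\le\frac1{1-2^{-s}}+\frac1{1-2^{s-1}}
\le\Lambda\defeq\frac{2}{s(1-s)} .
\]
Cutting $\Omega\setminus\{x\}$ into the annuli $2^kr\le d(x,y)<2^{k+1}r$, we also
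get from \eqref{eq_regular}
\[
\int_\Omega a\Bigl(\frac{d(x,y)}{r}\Bigr)\frac{\dif y}{d(x,y)^n}
\le2^{n+1}\kappa\sum_{k\in\Zset}a(2^k)\le C\Lambda .
\]
We apply H\"older's inequality to the sum \eqref{eq_rewrite} and integrate in $y$:
\[
\norm{MF}_{s,p}^p
\le\Lambda^{p-1}\sum_{r\in\Dset}\;\iint\limits_{\Omega\times\Omega}
a\Bigl(\frac{d(x,y)}{r}\Bigr)\frac{g_r(x)^p}{d(x,y)^n}\dif y\dif x
\le C\Lambda^p\sum_{r\in\Dset}\int_\Omega g_r^p .
\]
By H\"older's inequality again,
$g_r(x)^p\le C^pr^{-2n-sp}\iint_{B(x,4r)^2}\abs{F}^p$. For given $z$ and $w$, the
set of points $x$ such that $z,w\in B(x,4r)$ has measure at most $Cr^n$, and it is
empty unless $d(z,w)<8r$. By Fubini's theorem, we conclude that
\[
\sum_{r\in\Dset}\int_\Omega g_r^p
\le C^p\iint\limits_{\Omega\times\Omega}\;
\sum_{\substack{r\in\Dset\\ 8r>d(z,w)}}\frac{\abs{F(z,w)}^p}{r^{n+sp}}\dif z\dif w
\le C^p\norm{F}_{s,p}^p .\qedhere
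\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_decomposition}]
We set $F_i(x,y)\defeq\delta u(x,y)$ if $x\ne y$ and $i$ is the first index that
achieves the minimum in \eqref{eq_energy} at $(x,y)$, and $F_i(x,y)\defeq0$
otherwise. Then
\begin{equation}\label{eq_split}
\delta u=\sum_{i=1}^\ell F_i
\qquad\text{and}\qquad
\sum_{i=1}^\ell\norm{F_i}_{s_i,p_i}^{p_i}=\energy(u).
\end{equation}
Bounded sets have finite measure and $d$ is bounded on them, so each $F_i$ is
integrable on bounded sets. The same then holds for $\delta u$ and, by Fubini's
theorem, for $u$. We can therefore define
\begin{align*}
U_r(x)&\defeq\int_\Omega\varphi_r(x,z)\,u(z)\dif z,\\
v_{i,r}(x)&\defeq\iint\limits_{\Omega\times\Omega}
\varphi_r(x,z)\,\varphi_{2r}(x,w)\,F_i(z,w)\dif z\dif w .
\end{align*}
Since $\varphi_r(x,\cdot)$ and $\varphi_{2r}(x,\cdot)$ have integral $1$,
\eqref{eq_split} gives
\begin{equation}\label{eq_telescope}
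v_{1,r}+\dotsb+v_{\ell,r}=U_r-U_{2r}.
\end{equation}

We first estimate $\delta v_{i,r}$. If $r<\diam\Omega$, then by
Lemma~\ref{lemma_kernel},
\[
\abs{\varphi_r(x,z)\varphi_{2r}(x,w)-\varphi_r(y,z)\varphi_{2r}(y,w)}
\le\frac{C}{r^{2n}}\min\Bigl(1,\frac{d(x,y)}{r}\Bigr),
\]
and the left-hand side vanishes unless $(z,w)\in B(x,4r)^2\cup B(y,4r)^2$. If
$r\ge\diam\Omega$, then $v_{i,r}$ is constant. Hence, for all $x,y\in\Omega$,
\begin{equation}\label{eq_series}
\sum_{r\in\Dset}\abs{\delta v_{i,r}(x,y)}\le C\bigl(MF_i(x,y)+MF_i(y,x)\bigr).
\end{equation}
The right-hand side is finite almost everywhere by Lemma~\ref{lemma_majorant}.

We claim next that
\begin{equation}\label{eq_reconstruction}
\delta u=\sum_{i=1}^\ell\sum_{r\in\Dset}\delta v_{i,r}
\qquad\text{almost everywhere in $\Omega\times\Omega$.}
\end{equation}
By \eqref{eq_telescope}, it suffices to check that, almost everywhere and along
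$r\in\Dset$, we have $U_r\to u$ as $r\to0$ and $\delta U_r\to0$ as $r\to+\infty$.
For $r<\diam\Omega$, H\"older's inequality and Lemma~\ref{lemma_kernel} give
\[
\begin{split}
\abs{u(x)-U_r(x)}
&\le\sum_{i=1}^\ell\biggl(\int_{B(x,2r)}\varphi_r(x,z)\abs{F_i(x,z)}^{p_i}\dif z
\biggr)^{\frac1{p_i}}\\
&\le C\sum_{i=1}^\ell r^{s_i}\biggl(\int_\Omega
\frac{\abs{F_i(x,z)}^{p_i}}{d(x,z)^{n+s_ip_i}}\dif z\biggr)^{\frac1{p_i}}.
\end{split}
\]
The last integrals are finite for almost every $x$, which proves the first limit.
If $\Omega$ is bounded, then $\delta U_r=0$ for large $r$. Otherwise, we write
\[
\delta U_r(x,y)=\iint\limits_{\Omega\times\Omega}
\bigl(\varphi_r(x,z)-\varphi_r(y,z)\bigr)\varphi_r(x,w)\,\delta u(z,w)\dif z\dif w .
\]
When $r\ge d(x,y)$, the integrand vanishes outside $B(x,4r)^2$, and so
Lemma~\ref{lemma_kernel} gives
$\abs{\delta U_r(x,y)}\le C\sum_{i=1}^\ell M_rF_i(x,y)$. For almost every $(x,y)$
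this is the general term of a convergent series. The second limit follows, and
\eqref{eq_reconstruction} is proved.

By Fubini's theorem, there are a point $x_0\in\Omega$ and a null set
$N\subset\Omega$ such that \eqref{eq_reconstruction} holds at $(x,x_0)$, with
absolutely convergent series, for every $x\in\Omega\setminus N$. We define
\[
u_i(x)\defeq\frac{u(x_0)}{\ell}+\sum_{r\in\Dset}\bigl(v_{i,r}(x)-v_{i,r}(x_0)\bigr)
\qquad\text{for $x\in\Omega\setminus N$,}
\]
and $u_i\defeq u/\ell$ on $N$. These functions are measurable and their sum is
$u$. Moreover $\delta u_i=\sum_{r\in\Dset}\delta v_{i,r}$ on
$(\Omega\setminus N)^2$, so that by \eqref{eq_series} and
Lemma~\ref{lemma_majorant},
\[
\abs{u_i}_{W^{s_i,p_i}(\Omega)}\le C\norm{MF_i}_{s_i,p_i}
\le\frac{C}{s_i(1-s_i)}\norm{F_i}_{s_i,p_i}.
\]
Together with \eqref{eq_split}, this gives \eqref{eq_conclusion}.
\end{proof}

\section{The Euclidean space, bounded domains and manifolds}

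It remains to recall why the sets of Theorem~\ref{theorem_main} are Ahlfors regular.

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
A compact manifold has finitely many components, and pairs of points in distinct
components are at infinite geodesic distance and contribute to no integral. We may
thus take manifolds to be connected. By Propositions~\ref{proposition_sum}
and~\ref{proposition_decomposition}, it suffices to verify \eqref{eq_regular},
which is clear for $\Rset^n$.

In the other two cases, $\overline\Omega$ is compact and is covered by finitely
many relatively open sets, each of which is mapped by an $L$--bi-Lipschitz chart
$\psi$ onto a unit ball or half-ball $H\subset\Rset^n$, for some $L\ge1$. In these
charts $\mu$ is comparable to the Lebesgue measure. Let $r_0\in(0,1]$ be such that
every ball of radius $r_0$ lies in the domain of a chart. For $r\le r_0$, the
image of $B(x,r)$ is contained in the Euclidean ball $B(\psi(x),Lr)$ and contains,
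up to a null set, $H\cap B(\psi(x),r/L)$. Since $H$ is convex and has diameter at
most $2$, the latter set has measure at least $(r/(2L))^n\abs{H}$. Hence
$\mu(B(x,r))$ is comparable to $r^n$ for $r\le r_0$. For $r>r_0$,
\eqref{eq_regular} follows from $\mu(B(x,r_0))\le\mu(B(x,r))\le\mu(\Omega)$, since
$\mu(\Omega)$ and $\diam\Omega$ are finite.
\end{proof}

\begin{remark}
Since a maximum of nonnegative terms is bounded by their sum,
\eqref{eq_conclusion} also yields the quantitative estimates of
\cite[Propositions 3.1 and 4.1]{RVS}.
\end{remark}

\begin{remark}
For an open set $\Omega\subset\Rset^n$, the upper bound in \eqref{eq_regular} is
automatic. The characterization therefore holds on every bounded open set that
satisfies the measure density condition $\abs{\Omega\cap B(x,r)}\ge c\,r^n$ for
some $c>0$, all $x\in\Omega$ and all $r\in(0,1]$. A weakening of the Lipschitz
assumption was anticipated in \cite{RVS}, on the basis of Zhou's extension theorem
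\cite{Zhou}.
\end{remark}

\end{document}
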